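# A short proof of the Hall–Mayhew theorem on contracting an element from a cocircuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Mayhew determined what can prevent the contraction of an element of a given cocircuit in a 3-connected matroid, if one must keep a given minor and 3-connectivity up to parallel pairs. We give a short, self-contained proof of the full structural form of their theorem. It uses one extremal choice, two uncrossing arguments, and elementary facts about rank and cocircuits.

## 1. Introduction

Terminology follows Oxley [5]. An *$N$-minor* is a minor isomorphic to $N$. The following definitions are from [4].

- A *four-element fan* is a sequence $(x_1,x_2,x_3,x_4)$ of distinct elements such that $\{x_1,x_2,x_3\}$ is a circuit and $\{x_2,x_3,x_4\}$ is a cocircuit.
- A *segment* is a set of at least three elements whose three-element subsets are all circuits.
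- A *segment-cosegment pair* $(L,L^*)$ consists of a segment $L=\{x_1,\dots,x_t\}$ and a set $L^*=\{y_1,\dots,y_t\}$ disjoint from $L$, such that each $(\mathrm{cl}(L)-x_i)\cup y_i$ is a cocircuit.
- A *spore* is a pair $(P,s)$ such that $P$ is a rank-one flat and $P\cup s$ is a cocircuit.
- A matroid is *3-connected up to a unique spore* $(P,s)$ if this is its only spore and every $k$-separation with $k\le2$ has a side contained in $P\cup s$.

**Theorem** (Hall and Mayhew [4, Theorem 1.2]). *Let $M$ and $N$ be 3-connected matroids with $|E(N)|\ge4$. Let $C^*$ be a cocircuit of $M$ such that $M/x_0$ has an $N$-minor for some $x_0\in C^*$. Then one of the following holds.*

**(i)** *For some $x\in C^*$, the matroid $\mathrm{si}(M/x)$ is 3-connected with an $N$-minor.*

**(ii)** *There is a four-element fan $(x_1,x_2,x_3,x_4)$ such that $x_1,x_3\in C^*$ and $\mathrm{si}(M/x_2)$ is 3-connected with an $N$-minor.*

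**(iii)** *There is a segment-cosegment pair $(L,L^*)$ with $L\subseteq C^*$ and $\mathrm{cl}(L)-L=\{e\}$, where $e\notin C^*$. Both $\mathrm{si}(M/e)$ and $M/\mathrm{cl}(L)$ are 3-connected with an $N$-minor. For each $x_i\in L$, the matroid $M/x_i$ is 3-connected up to a unique spore $(\mathrm{cl}(L)-x_i,y_i)$.*

**(iv)** *There is a segment-cosegment pair $(L,L^*)$ such that $L$ is a flat and $|L-C^*|\le1$. The matroid $M/L$ is 3-connected with an $N$-minor. For each $x_i\in L$, the matroid $M/x_i$ is 3-connected up to a unique spore $(L-x_i,y_i)$.*

### Previous work

The only complete proof I know is the original one. The paper [4] has 24 numbered auxiliary results, followed by a main argument with seven further claims. It uses Bixby's Lemma, 2-sum decompositions, and local-connectivity results from the theory of flowers.

Parts of the argument have later counterparts. Drummond, Gershkoff, Jowett, Semple and Singh [2], building on Oxley, Semple and Whittle [6], analyse inclusion-maximal vertical 3-separations. Their Lemma 15 is essentially Lemma 4 below. Costalonga [1] gives a short proof that $M/L$ is 3-connected when the segment $L$ of a segment-cosegment pair is a flat, using a lemma of Whittle on rank-three cocircuits. None of these results is assumed here.

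### What is new

The contribution is the proof, which simplifies the original in three ways.

1. **A different extremal choice.** Hall and Mayhew take an inclusion-minimal separation inside one side of a fixed separation. We instead maximize the *cardinality* of the side carrying the minor, over all eligible separations and all copies of $N$. This excludes the case in which a corner is too small to uncross. One symmetric uncrossing then shows that the other side is a union of two lines (Lemma 3). This replaces the theory of minimal partitions in [4, Section 4] and the first claims of [4, Section 5].
2. **One argument for all exceptional outcomes.** We sort the elements $e$ of the resulting line by whether $M/e$ has a vertical 2-separation. Outcomes (ii)–(iv) are then read off together. In [4], the cocircuits of the segment-cosegment pair are constructed in three separate places.
3. **Rank identities in place of case analyses.** A pigeonhole observation gives the 3-connectivity of $M/\mathrm{cl}(L)$ in one calculation (Lemma 5). A product formula replaces the use of 2-sums (Lemma 2).

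We also allow the two sides of a separation to overlap, as do Geelen, Gerards and Whittle [3]. Both sides can then be taken to be flats. Uncrossing against an extremal separation is a standard method [2, 4, 6]. The statements of Lemmas 1, 2 and 5 are standard or are versions of results in [4]. We prove all of them.

### Conventions

From now on, $M$, $N$ and $C^*$ are as in the Theorem, $E=E(M)$, and $r$ is the rank function of $M$. A *line* is a rank-two flat.

We use submodularity, cocircuit elimination, orthogonality, and the fact that the connectivity function $\lambda(U)=r(U)+r(E-U)-r(M)$ does not increase on taking minors.

A 3-connected matroid with at least four elements has no circuit or cocircuit of size less than three. This applies to $M$ and $N$. In particular, simplification preserves having an $N$-minor. Also, a flat of $M$ containing two elements of a line contains that line. So *a cocircuit that meets a line contains all but at most one of its elements*.

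## 2. Splits

A *cover* is a pair $(A,B)$ with $A\cup B=E$. Its *order* is $r(A)+r(B)-r(M)$. By 3-connectivity:

$$\text{every cover }(A,B)\text{ with }|A|,|B|\ge2\text{ has order at least }2.\tag{1}$$

Indeed, since $|E|\ge4$, repeatedly removing a common element from the larger side produces a partition in which both sides have at least two elements. This does not increase the order.

A *split at $x$* is a cover $(A,B)$ of order at most 2 in which $A$ and $B$ are proper flats and $x\in A\cap B$. The definition is symmetric in $A$ and $B$.

**Lemma 1.**

(a) *If there is no split at $x$, then $\mathrm{si}(M/x)$ is 3-connected.*

(b) *If $(A,B)$ is a split, then $\mathrm{cl}(E-B)=A$ and $r(A)\ge3$. If $r(A)=3$, then $E-B$ is a cocircuit.*

(c) *If $(A,B)$ and $(A',B')$ are splits and $|B\cap B'|\ge2$, then the cover $(A\cap A',B\cup B')$ has order at most 2.*

*Proof.* (a) Let $(U,V)$ be a $k$-separation of $\mathrm{si}(M/x)$ with $k\le2$. In this simple matroid both sides have rank at least $k$, so neither is spanning. Hence $(\mathrm{cl}(U\cup x),\mathrm{cl}(V\cup x))$ is a split at $x$.

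(b) Each of $E-B\subseteq A$ and $E-A\subseteq B$ contains a cocircuit. So $(E-B,B)$ has order at least 2 by (1), while $(A,B)$ has order at most 2. Therefore
$$r(E-B)=r(A)=r(M)-r(B)+2,$$
which gives all three assertions.

(c) By submodularity, the orders of $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ sum to at most 4. The second order is at least 2 by (1). ∎

**Lemma 2.** *Let $(F,G)$ be a split at $x$, and let $X=E-G$.*

(a) *Every $N$-minor of $M/x$ has at most one element in $X$ or at most one element in $G$.*

(b) *If $M/x$ has an $N$-minor with at most one element in $X$, then so does $M/x/y$ for every $y\in X$.*

*Proof.* Put $Q=M/x$ and $Y=G-x$. The rank equation in the proof of Lemma 1(b) gives $\lambda_Q(X)=1$. As $N$ is 3-connected, (a) follows.

For $S\subseteq X$ and $T\subseteq Y$, write
$$\sqcap(S,T)=r_Q(S)+r_Q(T)-r_Q(S\cup T),\qquad \alpha(S)=\sqcap(S,Y).$$
By submodularity, $\sqcap$ is nonnegative and nondecreasing in each argument. Since $\sqcap(X,Y)=1$, its values are 0 and 1. Submodularity for $S\cup Y$ and $X\cup T$ gives $\sqcap(S,T)\ge\alpha(S)+\sqcap(X,T)-1$. Hence $\sqcap(S,T)=\alpha(S)\cdot\sqcap(X,T)$, that is,
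$$r_{Q/S}(T)=r_Q(T)-\alpha(S)\cdot\sqcap(X,T).$$
Thus $(Q/S)|Y$ depends only on $\alpha(S)$. Call it $Q_{\alpha(S)}$, and note that $r(Q_1)=r(Q_0)-1$.

Since $G$ is a flat, $\alpha(\{y\})=0$, whereas $\alpha(X)=1$. So there are $I\subseteq X$ and $f\in X-I$ with $y\in I$, $\alpha(I)=0$ and $\alpha(I\cup f)=1$. The matroid $R=(Q/I)|(Y\cup f)$ is a minor of $Q/y$ with just one element in $X$. It satisfies $R\backslash f=Q_0$ and $R/f=Q_1$. It suffices to show that $R$ has an $N$-minor.

If the given $N$-minor avoids $X$, then it is a minor of $Q_0$ or $Q_1$, and hence of $R$. Otherwise it has one element $e\in X$, and it is a minor of $R'=(Q/S)|(Y\cup e)$ for some $S\subseteq X-e$. As $N$ has no loops or coloops, $e$ is neither a loop nor a coloop of $R'$. Comparing ranks gives $R'\backslash e=Q_0$ and $R'/e=Q_1$. A matroid is determined by the deletion and contraction of a non-loop element, so $R'\cong R$. ∎

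## 3. Finding a line

**Lemma 3.** *Suppose that outcome (i) fails. Then there are a line $K$ with $|K|\ge3$, distinct elements $x,y\in K\cap C^*$, and an element $w\notin K$, such that $(K-x)\cup w$ is a cocircuit and $M/K$ has an $N$-minor.*

*Proof.* By Lemma 1(a), there is a split at every element of $C^*$ whose contraction keeps an $N$-minor. Call a split $(F,G)$ at $x$ *admissible* if $x\in C^*$ and $M/x$ has an $N$-minor with at most one element outside $G$. By Lemma 2(a), a split at $x_0$ is admissible after possibly exchanging its sides.

Choose $x$ and an admissible split $(F,G)$ at $x$ with $|G|$ maximum. Put $X=E-G$. Since $X$ spans $x$, it is not contained in the hyperplane $E-C^*$.

Let $y$ be any element of $X\cap C^*$. By Lemma 2(b), $M/x/y$ has an $N$-minor $N_y$ with at most one element in $X$. In particular, there is a split at $y$. We claim that every split $(A,B)$ at $y$ satisfies
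$$|B\cap X|\ge2\qquad\text{and}\qquad |G-B|\ge2.\tag{2}$$

The set $E-A\subseteq B-y$ spans $y$, so it is not contained in the flat $G$. Together with $y\in B\cap X$, this gives the first inequality.

Suppose the second fails. Then $|B|>|G|$ by the first. Also, $N_y$ has at most two elements outside $B$, and hence at least two in $B$. By Lemma 2(a), it has at most one element outside $B$. So $(A,B)$ is admissible, contrary to the choice of $G$. This proves (2).

Now take a split $(A,B)$ at $y$. Applying (2) to $(B,A)$ gives $|G\cap B|\ge|G-A|\ge2$. By Lemma 1(c), $(F\cap A,G\cup B)$ has order at most 2. The set $G\cup B$ is spanning, since otherwise $(F\cap A,\mathrm{cl}(G\cup B))$ would be a split at $y$ violating (2). Hence $r(F\cap A)\le2$, and by symmetry $r(F\cap B)\le2$. With (2), this shows:

> **(3)** For every $y\in X\cap C^*$, the flat $F$ is the union of two lines through $y$, each containing at least two elements of $X$. In particular, since $x\in F-X$, the line $\mathrm{cl}(\{x,y\})$ has at least three elements.

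Thus $r(F)=3$, and $X$ is a cocircuit by Lemma 1(b). Fix $y\in X\cap C^*$, and write $F=K\cup K'$ as in (3), with $x\in K$. Then $|K|\ge3$, $K\cap K'=\{y\}$ and $K\cap G=\{x\}$.

Suppose $|K'\cap X|\ge3$. As $C^*$ misses at most one element of $K'$, there is an element $z\ne y$ in $K'\cap X\cap C^*$. The line $\mathrm{cl}(\{x,z\})$ lies in $K\cup K'$ and differs from both $K$ and $K'$. It therefore has only two elements, contradicting (3) for $z$.

So $K'\cap X=\{y,w\}$ for some $w\notin K$, and $X=(K-x)\cup w$. Finally, the elements of $K-\{x,y\}$ are loops of $M/x/y$, so $N_y$ is a minor of $M/K$. ∎

## 4. The structure around the line

The next lemma is essentially [2, Lemma 15]. The idea of uncrossing separations at two points of the line is from [4, 5.1.4].

**Lemma 4.** *Let $K$ be a line, and let $x\in K$ and $w\notin K$ be such that $X=(K-x)\cup w$ is a cocircuit. Suppose there are splits at two distinct elements $z,z'\in K-x$. Then $(K-z)\cup a$ is a cocircuit for some $a\notin K$.*

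*Proof.* Let $G$ be the hyperplane $E-X$. Take splits $(A,B)$ at $z$ and $(A',B')$ at $z'$, labelled so that $x\in A\cap A'$. Then $K\subseteq A\cap A'$.

Since $E-A$ spans $z$, there is a circuit $C$ with $z\in C\subseteq(E-A)\cup z\subseteq B$. Orthogonality with $X$ gives $w\in C$, so $w\in B-A$. The set $E-B$ also spans $z$, so it meets $X$, necessarily in $K$. Thus $K\not\subseteq B$, and so $B\cap K=\{z\}$. In the same way, $w\notin A'$ and $B'\cap K=\{z'\}$.

A circuit cannot have exactly one element outside a flat, so $|B\cap B'|\ge|C-A'|\ge2$. By Lemma 1(c), $(A\cap A',B\cup B')$ has order at most 2. Compare this cover with
$$(A\cap A'\cap G,\ B\cup B'\cup K),$$
which is a cover because $w\notin A$. The rank of the first side has dropped, since $z\notin G$. The rank of the second is unchanged, since $\{z,z'\}$ spans $K$. So (1) gives $A\cap A'\cap G=\{x\}$.

Put $W=A-K$. Then $W\subseteq G-x$, so $W$ avoids $A'$ and hence lies in $B'$. The flat $B'$ contains $W$ but not $x$, and the flat $G$ contains $W\cup x$ but not $z$. Thus $r(W)\le r(A)-2$. Since $r(B\cup K)\le r(B)+1$, the cover $(W,B\cup K)$ has order at most 1. By (1), $|W|\le1$.

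Lemma 1(b) now shows that $A=K\cup a$ for some $a\notin K$, and that $E-B$ is a cocircuit spanning $A$. As $B\cap K=\{z\}$, this cocircuit is $(K-z)\cup a$. ∎

**Lemma 5.** *Let $K$ be a line with $|E-K|\ge4$, and let $x_1,\dots,x_t$ be distinct elements of $K$, where $t\ge3$. Suppose that for each $i$ there is $y_i\notin K$ such that $D_i=(K-x_i)\cup y_i$ is a cocircuit. Then the $y_i$ are distinct, $M/K$ is 3-connected, and each $M/x_i$ is 3-connected up to a unique spore $(K-x_i,y_i)$.*

*Proof.* By (1), $E-K$ is spanning, so $K$ contains no cocircuit. Hence the $y_i$ are distinct: if $y_i=y_j$ with $i\ne j$, eliminating this element from $D_i$ and $D_j$ would give a cocircuit in $K$.

*Connectivity of $M/K$.* Let $(U,V)$ be a partition of $E-K$. One side contains two of the $y_i$, say $y_1,y_2\in V$. The hyperplane $E-D_2$ contains $U$ but not $x_1$. The hyperplane $E-D_1$ contains $U\cup x_1$ but not $x_2$. Thus $r(U\cup K)=r(U)+2$, and
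$$\lambda_{M/K}(U)=r(U\cup K)+r(V\cup K)-r(M)-2=\lambda_M(U).$$
So a $k$-separation of $M/K$ yields one of $M$. Hence $M/K$ is 3-connected. Having at least four elements, it is also simple.

*The spore.* Fix $i$ and put $P=K-x_i$. Then $(P,y_i)$ is a spore of $M/x_i$. We claim:

$$\text{if }s\notin K\text{ and }P\cup s\text{ contains a cocircuit }D\text{ of }M,\text{ then }s=y_i.\tag{4}$$

Otherwise $D\ne D_i$. Choose $p\in D\cap P$, and eliminate $p$ from $D$ and $D_i$. The resulting cocircuit misses both $p$ and $x_i$, so it misses $K$. It therefore lies in $\{s,y_i\}$, which is impossible. This proves (4).

Since $M/K$ is simple, $P$ is the only rank-one flat of $M/x_i$ with more than one element. Cocircuits of $M/x_i$ are cocircuits of $M$, so they have at least three elements and do not lie in $K$. Hence every spore of $M/x_i$ has the form $(P,s)$ with $s\notin K$, and (4) gives $s=y_i$.

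*Separations of $M/x_i$.* Let $(U,V)$ be a $k$-separation of $M/x_i$ with $k\le2$. Since its minor $M/K$ is 3-connected, we may assume $|U-K|\le1$. If $U\subseteq P$, we are done. Otherwise $U-K=\{s\}$, and $U$ has rank at least $k$ in $M/x_i$, because it meets $P$ when $k=2$. Then $V$ is not spanning in $M/x_i$, so $U$ contains a cocircuit. By (4), $U\subseteq P\cup y_i$. ∎

## 5. Proof of the Theorem

Suppose (i) fails, and take $K,x,y,w$ from Lemma 3. As $M/K$ has an $N$-minor, we have $|E-K|\ge4$, and $\mathrm{si}(M/e)$ has an $N$-minor for every $e\in K$.

Let $L$ be the set of elements of $K$ at which there is a split. By Lemma 1(a), $\mathrm{si}(M/e)$ is 3-connected for every $e\in K-L$. Since (i) fails, $K\cap C^*\subseteq L$. In particular, $x,y\in L$. Moreover $|K-C^*|\le1$. So either $L=K$, or $L=K\cap C^*=K-e$ for a single element $e\notin C^*$.

If $|L|=2$, then $K=\{x,e,y\}$ and $\{e,y,w\}$ is a cocircuit. The fan $(x,e,y,w)$ gives (ii).

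If $|L|\ge3$, write $L=\{x_1,\dots,x_t\}$ with $x_1=x$. For each $i$ there is a cocircuit $(K-x_i)\cup y_i$ with $y_i\notin K$: take $y_1=w$, and use Lemma 4 for $i\ge2$. By Lemma 5, $(L,\{y_1,\dots,y_t\})$ is a segment-cosegment pair, $M/K$ is 3-connected, and each $M/x_i$ is 3-connected up to a unique spore $(K-x_i,y_i)$. Since $\mathrm{cl}(L)=K$, outcome (iii) holds if $L\ne K$, and outcome (iv) holds if $L=K$. ∎

The three-outcome version of the theorem follows at once.

**Corollary** ([4, Theorem 1.1]). *Under the hypotheses of the Theorem, either (i) or (ii) holds, or $\mathrm{co}(\mathrm{si}(M/x))$ is 3-connected with an $N$-minor for some $x\in C^*$.*

*Proof.* In outcome (iii) or (iv), put $K=\mathrm{cl}(L)$ and choose $x_i\in L\cap C^*$. The matroid $M/K$ is simple and cosimple. So simplifying $M/x_i$ just reduces $K-x_i$ to one element $p$. Then $\{p,y_i\}$ is a series pair, and contracting $p$ gives $M/K$. Hence $\mathrm{co}(\mathrm{si}(M/x_i))\cong M/K$. ∎
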